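\documentclass{amsart}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\renewcommand{\P}{\mathbb{P}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\w}{\omega}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\inn}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{ex}[equation]{Example}

\begin{document}

\title[Viehweg hyperbolicity without vanishing cycles]{Viehweg hyperbolicity for Gorenstein families without vanishing cycles}
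\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Viehweg hyperbolicity for projective families with Gorenstein total space and no rational vanishing cycles, and for topologically locally trivial families with normal \(\Q\)-Gorenstein total space. That is, if the variation is maximal and the geometric generic fiber has a good minimal model, then the base is of log general type. The singularities need not be rational or log canonical. For isolated complete intersection singularities, it suffices that the Euler characteristic of the fibers is constant. We also show that the assumption on the canonical divisor cannot be removed: there is a topologically locally trivial family of varieties of general type over \(\C^*\) with maximal variation.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

We work over \(\C\). Varieties are reduced, irreducible and quasi-projective. A \textit{family} is a surjective projective morphism \(f:U\to V\) of varieties, with \(V\) smooth, whose generic fiber is geometrically irreducible.

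This paper studies the extent to which Viehweg hyperbolicity follows from the topology of a family. Viehweg conjectured that a smooth canonically polarized family of maximal variation has a base of log general type. This was proved by Campana-P\u aun \cite{CP19}, building on Viehweg-Zuo \cite{VZ02}, and was extended by Popa-Schnell \cite{PS17} to smooth families whose geometric generic fiber has a good minimal model. Lefschetz pencils show that singular fibers can only be allowed under some equisingularity condition. Park obtained the following result.

\begin{thm}[{\cite[Theorem 1.3]{Park22}}]
\label{thm: Park}
Let \(f:U\to V\) be a family of maximal variation whose geometric generic fiber has a good minimal model. Suppose that \(f\) is flat, that its fibers have Gorenstein rational singularities, and that \(U\) has a Whitney stratification whose strata are smooth over \(V\). Then \(V\) is of log general type.
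\end{thm}

Under the last assumption, called Whitney equisingularity, \(f\) is topologically locally trivial by Thom's isotopy lemma. Topological local triviality in turn implies the following condition.

\begin{defn}
A morphism \(f:U\to V\) to a smooth variety is \textit{locally acyclic} if, for every smooth locally closed curve \(C\subset V\), the Milnor fiber of \(U_C:=f^{-1}(C)\to C\) at each point has the rational cohomology of a point. Equivalently, the constant sheaf \(\Q_{U_C}\) has no vanishing cycles over \(C\).
\end{defn}

Our main result replaces Whitney equisingularity by this condition and removes the rationality of the singularities at the same time.

\begin{thm}
\label{thm: main}
Let \(f:U\to V\) be a family of maximal variation whose geometric generic fiber has a good minimal model. Assume one of the following.
\begin{enumerate}[(a)]
\item \(U\) is Gorenstein and \(f\) is locally acyclic.
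\item \(U\) is normal, \(K_U\) is \(\Q\)-Cartier, and \(f\) is topologically locally trivial.
\end{enumerate}
Then \(V\) is of log general type.
\end{thm}

Variation and minimal models refer to the birational class of the generic fiber. Case (a) contains Theorem \ref{thm: Park}, and it allows non-normal fibers. Other extensions of Viehweg hyperbolicity assume a relative simple normal crossing structure, on the family itself \cite{WW23, CZ26} or on a birational model \cite{Shentu25}, or treat a particular moduli space \cite{ALS25}. Kov\'acs-Taji \cite{KT23} treat Gorenstein rational families under a positivity assumption on direct images.

For complete intersection singularities, local acyclicity is a numerical condition (Proposition \ref{prop: numerical}). In the isolated case it involves a single integer.

\begin{cor}
\label{cor: Euler}
Let \(f:U\to V\) be a flat family of maximal variation whose geometric generic fiber has a good minimal model. If the fibers have only isolated complete intersection singularities and all have the same topological Euler characteristic, then \(V\) is of log general type.
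\end{cor}

This was known for rational hypersurface singularities with constant Milnor sequences \(\mu^{(*)}\) \cite[Corollary 1.4]{Park22}. For hypersurface singularities, we only need the sum of the Milnor numbers to be constant. This is strictly weaker, by the example of Brian\c con-Speder \cite{BS75}.

One would like to conclude that Viehweg hyperbolicity holds for every topologically locally trivial family. Our second result disproves this, even for fibers of general type.

\begin{thm}
\label{thm: counterexample}
There is a flat, topologically locally trivial family \(f:U\to\C^*\) of maximal variation, with \(U\) normal, whose general fiber is a \(9\)-dimensional variety of general type. It is birational over \(\C^*\) to a locally acyclic family whose total space is normal and \(\Q\)-Gorenstein.
\end{thm}

Thus the \(\Q\)-Cartier assumption cannot be dropped from Theorem \ref{thm: main}(b), and Gorenstein cannot be weakened to \(\Q\)-Gorenstein in Theorem \ref{thm: main}(a). The total space \(U\) is necessarily not \(\Q\)-Gorenstein, so the example does not contradict Park's conjecture on KSB-stable families \cite[Conjecture 1.5]{Park22}. We do not know the smallest dimension in which such an example exists.

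\subsubsection*{\textnormal{\textbf{Interpretation via moduli theory.}}}

Consider the locus in a Hilbert scheme parametrizing varieties with isolated complete intersection singularities, and partition it by the Euler characteristic. For hypersurfaces of a fixed degree, this is the partition by total Milnor number. By Corollary \ref{cor: Euler}, each piece is hyperbolic in the birational sense. Namely, a smooth variety mapping to it is of log general type, provided that the induced family has maximal variation and its geometric generic fiber has a good minimal model.

\subsubsection*{\textnormal{\textbf{What is new.}}}

We follow the global strategy of Viehweg-Zuo and Popa-Schnell, and we use characteristic varieties to control poles, as Park does. One takes a root \(\sigma\) of a pluricanonical form and must show that its images under the iterated Higgs field have no poles on \(V\). In \cite{Park22}, this rests on the fact that a local generator \(\w_0\) of \(\w_U\) lies in the lowest Hodge piece of the intersection complex. That fact fails without rational singularities.

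We make no use of the position of \(\w_0\) in a Hodge filtration. Instead, Theorem \ref{thm: symbol} shows that if a differential operator annihilates \(\w_0\), then its symbol annihilates the class of every holomorphic form that is a regular multiple of \(\w_0\). The proof exploits an observation familiar from Esnault-Viehweg \cite{EV86}: the graded pieces of a twisted logarithmic de Rham complex do not depend on the connection. Local acyclicity then supplies enough such operators.

The example in Theorem \ref{thm: counterexample} starts from a pencil with one degenerate point. The vanishing cycles at that point are hidden by a finite group whose order has two prime factors. Finite group actions hide vanishing cycles in Wahl's smoothings \cite{Wahl81}, and in the recent homology and homotopy fiber bundles of Corr\^ea, Koll\'ar, Schreieder and Wang \cite{CK26, SW26, CKSW26}. To obtain an actual topological fiber bundle, we contract a subvariety through the degenerate point. We then apply the \(h\)-cobordism method of L\^e-Ramanujam, Timourian and King \cite{LR76, Tim77, King80}.

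\section{Differential operators and the Hodge filtration}

We use the following results of Saito \cite{Saito88, Saito90}. Morphisms and projective direct images of mixed Hodge modules are strict for the Hodge filtration \(F\). The projective direct image of a polarizable Hodge module is, as a filtered complex, a direct sum of shifts of Hodge modules with strict support.

Let \(\M\) be the left D-module underlying a mixed Hodge module, and let \(t\) be a function without critical points. Index the \(V\)-filtration along \(t=0\) so that \(t\partial_t-\beta\) is nilpotent on \(\gr_V^\beta\M\). Then
\begin{equation}
\label{eqn: V}
\begin{aligned}
t&:F_kV^\beta\M\xrightarrow{\ \sim\ } F_kV^{\beta+1}\M &&(\beta>-1),\\
\partial_t&:F_k\gr_V^\beta\M\xrightarrow{\ \sim\ } F_{k+1}\gr_V^{\beta-1}\M &&(\beta<0).
\end{aligned}
\end{equation}
Moreover, \(\gr^F\gr_V^0\M\) is coherent over \(\gr^F\D_{\{t=0\}}\), and the vanishing cycles of \(\M\) correspond to \(\bigoplus_{-1\le\beta<0}\gr_V^\beta\M\).

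\subsection{The characteristic set of a holomorphic form}

Let \(\phi:Z\to W\) be a projective morphism of smooth varieties, and let \(d=\dim Z\). Consider the right \(\D_W\)-module
\[
M(Z/W):=\mathcal H^0\phi_+\w_Z.
\]
We shift its Hodge filtration so that \(F_{-1}=0\) and \(F_0=\phi_*\w_Z\). A form \(\sigma\in H^0(Z,\w_Z)\) has a class \([\sigma]\) in \(\gr_0^FM(Z/W)\), and we define
\[
\Lambda(\sigma):=\mathrm{Supp}\left([\sigma]\cdot\gr^F\D_W\right)\subset T^*W.
\]
Suppose that \(\psi:Z'\to Z\) is a generically finite surjective projective morphism of smooth varieties. Then pullback makes \(M(Z/W)\) a filtered direct summand of \(M(Z'/W)\). Hence \([\sigma]\) and \([\psi^*\sigma]\) have the same annihilator, and \(\Lambda(\psi^*\sigma)=\Lambda(\sigma)\).

When \(\phi\) is generically finite onto its image, a rational \(d\)-form \(\eta\) on \(Z\) is an element of the stalk of \(M(Z/W)\) at the generic point of \(\phi(Z)\). For a differential operator \(P\) on \(W\), the product \(\eta P\) is taken in this stalk.

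\begin{thm}
\label{thm: symbol}
Suppose that \(W\) is affine and \(\phi\) is generically finite onto its image. Let \(0\ne\sigma\in H^0(Z,\w_Z)\), and write \(\sigma=u\eta\) with \(u\) a regular function on \(Z\) and \(\eta\) a rational form. If \(P\in F_k\D_W\) satisfies \(\eta P=0\), then its symbol \([P]\in\gr_k^F\D_W\) satisfies \([\sigma]\cdot[P]=0\). In particular, \([P]\) vanishes on \(\Lambda(\sigma)\).
\end{thm}

\begin{proof}
Write \(M=M(Z/W)\). Choose a function \(g\) on \(W\), not identically zero on \(\phi(Z)\), such that over \(\{g\ne0\}\) the function \(u\) is invertible and \(\phi\) is finite \'etale onto a smooth subvariety. After blowing up \(Z\), we may assume that \(B:=\phi^{-1}\{g=0\}\) is a simple normal crossing divisor. The direct image \(\phi_+\w_Z(*B)\) is the single module \(N:=M[g^{-1}]\), which embeds in the generic stalk of \(M\).

For an effective divisor \(R\) supported on \(B\), consider the complex
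\[
\K(R):=\Omega_Z^{d+\bullet}(\log B)(R)\otimes_{\phi^{-1}\O_W}\phi^{-1}\D_W
\]
in degrees \(-d,\dots,0\). In local coordinates \(w_j\) on \(W\), its differential is
\begin{equation}
\label{eqn: differential}
\alpha\otimes Q\longmapsto d\alpha\otimes Q+\sum_j(\phi^*dw_j\wedge\alpha)\otimes\partial_jQ.
\end{equation}
Let \(F_k\K(R)\) be the subcomplex obtained by using \(F_{k-i}\D_W\) in degree \(-i\). We need three facts.

(i) \textit{For every such \(R\), we have \(\mathbf R\phi_*\K(R)=N\).} It suffices to see that \(\Omega_Z^{d+\bullet}(\log B)(R)\otimes\D_Z\) resolves \(\w_Z(*B)\). Locally, write \(B=\{z_1\cdots z_m=0\}\) and let \(a_i\ge0\) be the coefficients of \(R\). In terms of left modules, the complex is the Koszul complex of the operators \(z_i\partial_i+a_i+1\) for \(i\le m\) and \(\partial_i\) for \(i>m\). It resolves \(\D_Z\cdot\prod z_i^{-a_i-1}=\O_Z(*B)\).

(ii) \textit{We have \(\mathbf R\phi_*\gr_k^F\K(0)=\gr_k^FN\), placed in degree \(0\).} For \(R=0\), the resolution in (i) is a filtered resolution of the mixed Hodge module \(\w_Z(*B)\); see \cite[3.11]{Saito90} or \cite[Proposition 3.1]{MP19}. So the assertion is the strictness of its direct image.

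(iii) \textit{For \(R=\mathrm{div}(u)\), multiplication by \(u\) is an isomorphism of complexes \(\gr_k^F\K(R)\to\gr_k^F\K(0)\).} Indeed, only the second term of \eqref{eqn: differential} survives on the graded pieces, and it is \(\O_Z\)-linear.

Fix \(R=\mathrm{div}(u)\). By (ii) and (iii), \(\mathbf R^{-1}\phi_*\gr_l^F\K(R)=0\) for all \(l\). Thus all the maps
\[
\mathbf R^0\phi_*F_{l-1}\K(R)\to\mathbf R^0\phi_*F_l\K(R)
\]
are injective. Passing to the limit and using (i), we see that \(\mathbf R^0\phi_*F_k\K(R)\) embeds in \(N\).

Now \(\eta\otimes P\) is a cocycle of degree \(0\) in \(F_k\K(R)\), and its image in \(N\) is \(\eta P=0\). Its class therefore vanishes in \(\mathbf R^0\phi_*F_k\K(R)\), and hence in \(\mathbf R^0\phi_*\gr_k^F\K(R)\). Multiplying by \(u\), we obtain \([\sigma]\cdot[P]=0\) in \(\gr_k^FN\).

Finally, \(F_0M=\phi_*\w_Z\) is torsion-free on \(\phi(Z)\), so it lies in the summand \(M'\) of \(M\) with strict support \(\phi(Z)\). The morphism \(M'\to N\) is injective and strict. Hence \([\sigma]\cdot[P]=0\) already in \(\gr_k^FM'\).
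\end{proof}

\subsection{Regularity of the Higgs field}
\label{sec: Higgs}

Let \(h:Z\to Y\) be a surjective projective morphism of smooth varieties, of relative dimension \(n\), which is smooth outside a smooth divisor \(S\subset Y\). Let \(\mathcal V^0\) be Deligne's extension of the flat bundle associated to \(R^nh_*\C|_{Y\setminus S}\), with residue eigenvalues in \([0,1)\). The \textit{Higgs bundle of \(h\)} consists of the bundles \(E_k:=\gr_F^{n-k}\mathcal V^0\) and the maps
\[
\theta:E_k\to E_{k+1}\otimes\Omega_Y(\log S).
\]
The following is a version over a curve of an argument of Popa-Schnell \cite{PS17}.

\begin{prop}
\label{prop: no poles}
Let \(C\) be a smooth curve with a coordinate \(t\) centered at \(0\in C\), and let \(W=\P^m\times C\). Let \(\phi:Z\to W\) be projective and generically finite onto its image, with \(h:Z\to C\) surjective, and let \(\sigma\in H^0(Z,\w_Z)\). Suppose that \(\Lambda(\sigma)\) does not contain the covector \(dt\) at any point over \(0\). Then \(\theta_{\partial_t}^k(\sigma/dt)\) is a regular section of \(E_k\) at \(0\) for every \(k\ge0\).
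\end{prop}

\begin{proof}
Let \(p:W\to C\) be the projection and \(M=M(Z/W)\). For a coherent graded \(\gr^F\D_W\)-module \(\mathcal G\), put
\[
T(\mathcal G):=\mathbf R^0p_*\left(\mathcal G\otimes^{\mathbf L}_{\gr^F\D_W}p^*\gr^F\D_C\right).
\]
This is a graded \(\gr^F\D_C\)-module. Direct images are strict and commute with \(\gr^F\) \cite[2.3]{Saito88}, so \(T(\gr^FM)=\gr^F\mathcal H^0p_+M\). By the decomposition theorem, this is a direct summand of \(\gr^FM(Z/C)\), with the same piece \(h_*\w_Z\) in degree \(0\).

Take \(\mathcal G=[\sigma]\cdot\gr^F\D_W\). The class of \(\sigma\) in \(\gr^FM(Z/C)\) then comes from \(T(\mathcal G)\). After shrinking \(C\), the support of \(\mathcal G\) meets \(W\times_CT^*C\) only in the zero section. Hence \(T(\mathcal G)\) is coherent over \(\O_C\), and so it vanishes in large degrees. It follows that \([\sigma]\in\gr^FM(Z/C)\) is killed by a power of the symbol \(\xi\) of \(\partial_t\).

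Let \(\M\) be the left module corresponding to the summand of \(M(Z/C)\) with strict support \(C\). Near \(0\) we have \(V^0\M=\mathcal V^0\), so \(E_k\) is the submodule \(V^0\gr_k^F\M\) of \(\gr_k^F\M\). An element of \(\gr_k^F\M\) outside this submodule has a nonzero class in \(\gr_k^F\gr_V^\beta\M\) for some \(\beta<0\). By \eqref{eqn: V}, no power of \(\xi\) kills it. Therefore \(\xi^k[\sigma/dt]\) lies in \(E_k\). Away from \(0\), this section equals \(\theta_{\partial_t}^k(\sigma/dt)\).
\end{proof}

\section{Dualizing sheaves and locally acyclic morphisms}

For a reduced scheme \(X\) of pure codimension \(c\) in a smooth variety \(W\), we write \(\w_X=\mathcal Ext^c(\O_X,\w_W)\). This sheaf always satisfies Serre's condition \(S_2\). The following notion lets us treat both cases of Theorem \ref{thm: main} together.

\begin{defn}
A family \(X\to C\) over a smooth curve is \textit{admissible} if \(X\) is covered by affine open sets \(X'\), each having a finite surjective morphism \(\pi:\widehat X\to X'\) such that:
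\begin{enumerate}
\item \(\widehat X\) is reduced, equidimensional and flat over \(C\);
\item \(\w_{\widehat X}\cong\O_{\widehat X}\);
\item \(\widehat X\to C\) is locally acyclic.
\end{enumerate}
\end{defn}

\subsection{The characteristic set of a root of a pluricanonical form}

We first record a standard fact.

\begin{lem}
\label{lem: noncharacteristic}
Let \(\M\) underlie a mixed Hodge module with no vanishing cycles along \(t=0\), where \(t\) has no critical points. Then the characteristic variety \(\mathrm{Ch}(\M)\) does not contain \(dt\) at any point of \(\{t=0\}\).
\end{lem}

\begin{proof}
We have \(\gr_V^\beta\M=0\) unless \(\beta\) is a non-negative integer. So \(\M=V^0\M\), and \eqref{eqn: V} gives \(\gr^F\M/t\,\gr^F\M=\gr^F\gr_V^0\M\). This module is coherent over \(\gr^F\D_{\{t=0\}}\). Thus the conic set \(\mathrm{Ch}(\M)|_{t=0}\) is finite over \(T^*\{t=0\}\), and it cannot contain \(dt\).
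\end{proof}

\begin{prop}
\label{prop: root}
Let \(X\to C\) be admissible, with \(X\subset W=\P^m\times C\), and let \(t\) be a coordinate centered at \(0\in C\). Let \(\widetilde X\to X\) be a resolution, and let \(Z\to\widetilde X\) be a generically finite surjective projective morphism from a smooth variety. Suppose that \(0\neq\sigma\in H^0(Z,\w_Z)\) and that \(\sigma^q\) is the pullback of some \(s\in H^0(\widetilde X,\w_{\widetilde X}^{\otimes q})\). Then \(\Lambda(\sigma)\) does not contain \(dt\) at any point over \(0\).
\end{prop}

\begin{proof}
Fix \(x\in X\) over \(0\). Replace \(W\) by an affine neighborhood of \(x\) over which we have a cover \(\pi:\widehat X\to X\) as in the definition. Embed \(\widehat X\) in \(\widehat W=W\times\mathbb A^l\) over \(W\), with codimension \(c\). Let \(\mathcal N\) be the direct image to \(W\) of the local cohomology module \(\mathcal H^c_{\widehat X}(\w_{\widehat W})\).

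Since \(\pi\) is finite, \(\mathcal N\) is a single \(\D_W\)-module. It underlies a mixed Hodge module, whose perverse sheaf is a perverse cohomology sheaf of the Verdier dual of \(\pi_*\Q_{\widehat X}\). Vanishing cycles commute with finite direct images, duality and perverse cohomology. Hence Lemma \ref{lem: noncharacteristic} applies to \(\mathcal N\).

Let \(\w_0\) be a generator of \(\w_{\widehat X}\). Through the natural map
\[
\mathcal Ext^c(\O_{\widehat X},\w_{\widehat W})\to\mathcal H^c_{\widehat X}(\w_{\widehat W}),
\]
it defines a section of \(\mathcal N\). The variety \(\mathrm{Ch}(\w_0\D_W)\subset\mathrm{Ch}(\mathcal N)\) is the zero set of the symbols of the operators annihilating \(\w_0\). So there is an operator \(P\) with \(\w_0P=0\) whose symbol is nonzero at the covector \(dt\) at \(x\).

Replace \(Z\) by a resolution of a component of \(Z\times_X\widehat X\) that dominates \(Z\). This does not change \(\Lambda(\sigma)\). Let \(\eta\) be the rational form on \(Z\) obtained by pulling back \(\w_0\). Pullback is \(\D_W\)-linear at the generic point of \(X\), so \(\eta P=0\). By Theorem \ref{thm: symbol}, it remains to check that \(u=\sigma/\eta\) is regular.

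Let \(\nu:\widehat X^\nu\to\widehat X\) be the normalization. The rational map from \(\widehat X^\nu\) to \(\widetilde X\) is defined in codimension one, so the pullback of \(s\) has no poles on \(\widehat X^\nu\). The form \(\w_0\) has no zeros there, because \(\nu_*\w_{\widehat X^\nu}\subset\w_{\widehat X}=\O_{\widehat X}\,\w_0\). Hence \(s/\w_0^q\) is a regular function on \(\widehat X^\nu\). Its pullback to \(Z\) is \(u^q\), so \(u\) is regular.
\end{proof}

\subsection{Properties of admissible families}

\begin{prop}
\label{prop: admissible}
A family \(X\to C\) over a smooth curve that satisfies condition (a) or (b) of Theorem \ref{thm: main} is admissible.
\end{prop}

\begin{proof}
In case (a), take \(\widehat X=X'\). In case (b), choose \(X'\) on which a multiple of \(K_X\) is trivial, and let \(\pi:\widehat X\to X'\) be the associated index one cover. It is normal, cyclic, and \'etale over the smooth locus, and its canonical sheaf is trivial. We must show that \(\pi_*\Q_{\widehat X}\) has no vanishing cycles.

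Let \(X^h\) be the set of points of \(X\) having a neighborhood that is a \(\Z\)-homology manifold, and let \(d=\dim X\). Take a contractible neighborhood \(N\subset X^h\cap X'\) of such a point, and let \(N_s\) be its singular locus. By Poincar\'e duality,
\[
H_1(N\setminus N_s,\Z)=H_2(N,N\setminus N_s;\Z)=H_c^{2d-2}(N_s,\Z)=0,
\]
since \(N_s\) has real dimension at most \(2d-4\). So the cyclic cover splits over \(N\setminus N_s\), and then over \(N\) by normality. Thus \(\pi_*\Q_{\widehat X}\) restricts to a local system \(\mathbb L\) on \(X^h\cap X'\). As \(\widehat X\) is normal, we have \(\pi_*\Q_{\widehat X}=j_*\mathbb L\), where \(j:X^h\cap X'\to X'\) is the inclusion.

Each point of \(X'\) has a neighborhood homeomorphic over \(C\) to a product \(O\times\Delta\), with \(\Delta\subset C\) a disc. Since \(X^h\) is defined topologically, it meets this neighborhood in a set of the form \(O'\times\Delta\). Then \(\mathbb L\) is pulled back from \(O'\), and \(j_*\mathbb L\) is pulled back from \(O\). Such a sheaf has no vanishing cycles.
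\end{proof}

\begin{prop}
\label{prop: product}
If \(X_1\to C\) and \(X_2\to C\) are admissible, so is \(X_1\times_CX_2\to C\).
\end{prop}

\begin{proof}
The fiber product is flat over \(C\) with geometrically integral generic fiber, so it is a family. We use the covers \(\widehat X=\widehat X_1\times_C\widehat X_2\). They are flat over \(C\), reduced and equidimensional. Their Milnor fibers are products of Milnor fibers of the factors, so they are locally acyclic.

Each \(\widehat X_i\) is \(S_2\), because its canonical sheaf is trivial. Hence its generic fiber is \(S_2\) and its closed fibers are \(S_1\). By the additivity of depth for the flat morphism \(\widehat X\to\widehat X_1\), the scheme \(\widehat X\) is \(S_2\). Moreover, each \(\widehat X_i\) is Gorenstein outside a subset of codimension at least two. After shrinking \(C\) so that \(\w_C\) is trivial, the product formula for relative dualizing sheaves gives \(\w_{\widehat X}\cong\O_{\widehat X}\) outside a subset of codimension at least two. Both sheaves are \(S_2\), so the isomorphism extends.
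\end{proof}

\section{Construction of Viehweg-Zuo sheaves}

Let \(Y\) be a smooth projective variety of positive dimension, and let \(D\) be a simple normal crossing divisor on \(Y\). We write \(Y^o\) for an open subset whose complement has codimension at least two. We use the Viehweg-Zuo method in the following known form.

\begin{thm}[\cite{VZ02, PS17, CP19}]
\label{thm: VZ}
Let \(h:Z\to Y^o\) and \(S\supset D\cap Y^o\) be as in Section \ref{sec: Higgs}, with Higgs bundle \((E_\bullet,\theta)\). Let \(L\) be a big line bundle on \(Y\), and let \(\sigma:L|_{Y^o}\to E_0\) be a nonzero map. Suppose that for every \(k\), the map \(\theta^k\sigma\) takes values in \(E_k\otimes\Sym^k\Omega_Y(\log D)\). Then \(K_Y+D\) is big.
\end{thm}

\begin{proof}
Let \(k\) be maximal with \(\theta^k\sigma\ne0\), and let \(\K\) be the kernel of \(\theta\) on \(E_k\). We obtain a nonzero map
\[
L\otimes\K^\vee\to\Sym^k\Omega_Y(\log D)
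\]
on \(Y^o\). The sheaf \(\K^\vee\) is weakly positive by Zuo \cite{Zuo00} and Popa-Wu \cite{PW16}, applied on a log resolution that is an isomorphism over \(Y^o\). Hence the image is a big sheaf, and in particular \(k>0\). Its determinant extends to a big line bundle on \(Y\) contained in a tensor power of \(\Omega_Y(\log D)\). By \cite[Theorem 7.11]{CP19}, the existence of such a line bundle implies that \(K_Y+D\) is big.
\end{proof}

\section{Proof of Theorem \ref{thm: main}}

We may assume \(\dim V>0\). Write \(V=Y\setminus D\), with \(Y\) smooth projective and \(D\) a simple normal crossing divisor. Let \(X\to Y\) be a resolution of a projective compactification of \(U\). We denote by \(g:X^{(r)}\to Y\) a resolution of the main component of its \(r\)-fold fiber product.

Maximal variation and the good minimal model enter only through the next lemma. It combines Kawamata's theorem \cite{Kaw85} with Viehweg's fiber product trick. It is proved in \cite[Section 4.2]{PS17}; see also the proof of \cite[Lemma 5.1]{Park22}.

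\begin{lem}
\label{lem: section}
For every line bundle \(A\) on \(Y\), there are \(r,q>0\) and an open set \(Y^o\), with complement of codimension at least two, such that \((\w_{X^{(r)}/Y}\otimes g^*A^{-1})^{\otimes q}\) has a nonzero section \(s\) over \(Y^o\).
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm: main}]
Apply the lemma to a line bundle \(A\) such that \(L:=A(-D)\) is ample. Let \(Z\) be a resolution of a component of the cyclic cover defined by \(s\), with induced morphism \(h:Z\to Y^o\). The \(q\)-th root of \(s\) gives a nonzero map
\[
\sigma:A|_{Y^o}\to h_*\w_{Z/Y^o}.
\]
After shrinking \(Y^o\), the morphism \(h\) is smooth outside a smooth divisor \(S\supset D\cap Y^o\). Let \((E_\bullet,\theta)\) be its Higgs bundle. We view \(\sigma\) as a rational map \(L\dashrightarrow E_0\), and check the conditions of Theorem \ref{thm: VZ} along each component of \(S\).

By Koll\'ar \cite[Theorem 2.6]{Kol86}, the sheaf \(h_*\w_{Z/Y^o}\) is the piece \(F^n\) of the extension with residue eigenvalues in \((-1,0]\). Hence \(h_*\w_{Z/Y^o}(-S)\subset E_0\). This settles the components of \(D\), where logarithmic poles are allowed.

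Let \(S_1\) be any other component of \(S\). Suppose that, for some \(k\ge0\), the rational section \(\theta^k\sigma\) of \(A^{-1}\otimes E_k\otimes\Sym^k\Omega_Y\) has a pole along \(S_1\). Let \(C\) be the intersection with \(V\) of a general complete intersection curve in \(Y\) of large degree; if \(\dim Y=1\), take \(C=V\). Then \(C\subset Y^o\), and \(C\) meets \(S_1\) transversally at a general point \(0\), in a general direction. Deligne's extension and its Hodge filtration commute with restriction to such a curve. Choose a coordinate \(t\) on \(C\) and a trivialization of \(A\) near \(0\). Then the section \(\theta_{\partial_t}^k(\sigma|_C)\) of \(E_k|_C\) has a pole at \(0\).

By Bertini's theorem and adjunction, \(U_C\to C\) is a family satisfying (a) or (b). Its \(r\)-fold fiber product \(U_C^r\) is admissible by Propositions \ref{prop: admissible} and \ref{prop: product}. Again by Bertini's theorem, \(Z_C\) is a smooth variety and \(X_C^{(r)}\to U_C^r\) is a resolution. Near the fiber over \(0\), the form \(\sigma|_C\wedge dt\) on \(Z_C\) is a \(q\)-th root of a regular pluricanonical form on \(X_C^{(r)}\). Propositions \ref{prop: root} and \ref{prop: no poles} now show that \(\theta_{\partial_t}^k(\sigma|_C)\) is regular at \(0\), a contradiction.

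Therefore Theorem \ref{thm: VZ} applies, and \(K_Y+D\) is big.
\end{proof}

\section{Application to families with complete intersection singularities}

For a projective scheme \(X\subset\P^m\), let \(\chi_k(X)\) be the topological Euler characteristic of its intersection with a general linear subspace of codimension \(k\).

\begin{prop}
\label{prop: numerical}
Let \(f:U\to V\) be a flat family, with \(U\subset\P^m\times V\), whose fibers are local complete intersections with singular loci of dimension at most \(e\). If \(\chi_0(U_v),\dots,\chi_e(U_v)\) are independent of \(v\in V\), then \(f\) satisfies condition (a) of Theorem \ref{thm: main}.
\end{prop}

The case \(e=0\) gives Corollary \ref{cor: Euler}.

\begin{proof}
The variety \(U\) is a local complete intersection, hence Gorenstein. Let \(C\subset V\) be a smooth curve and \(0\in C\). Since \(U_C\) is a local complete intersection, a shift of \(\Q_{U_C}\) is perverse \cite[Theorem 5.1.20]{Dimca04}. The same is then true of its complex of vanishing cycles \(\Phi\) at \(0\), which is supported in the singular locus of \(U_0\).

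Suppose that \(\Phi\ne0\), and let \(k\le e\) be the dimension of its support. Let \(H\) be a general linear subspace of codimension \(k\). By transversality, \(\Phi|_H\) is the complex of vanishing cycles of \(U_C\cap H\to C\); see \cite[Section 4.3]{Sch03}. It is nonzero, has finite support, and is concentrated in one degree. So for \(t\ne0\) near \(0\),
\[
\chi_k(U_t)-\chi_k(U_0)=\chi(\Phi|_H)\ne0,
\]
contrary to the assumption.
\end{proof}

\begin{ex}
For non-isolated singularities, even constant Betti numbers do not suffice, as a construction in the style of \cite{CK26} shows. Let \(S_\lambda\), for \(\lambda\in\mathbb A^1\), be the double planes branched along a general pencil of sextics, and let \(E\) be an elliptic curve. Divide \(S_\lambda\times E\) by the free involution that acts by the covering involution on \(S_\lambda\) and by a translation on \(E\). All the quotients have rational hypersurface singularities and the Betti numbers of \(\P^2\times E\). The general one is a minimal threefold of Kodaira dimension zero whose Albanese fiber is the K3 surface \(S_\lambda\). So this family over \(\mathbb A^1\) has maximal variation.
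\end{ex}

\section{A topologically trivial family over the punctured line}

In this section we prove Theorem \ref{thm: counterexample}. The notation is independent of the previous sections.

\subsection{A pencil of varieties of general type}

For \(p\in\{3,5\}\), let \(I_p\) be a copy of \(\{0,\dots,p\}\). The vectors \(e_0=(0,1)\) and \(e_a=(1,a)\), for \(1\le a\le p\), span the \(p+1\) lines of \(\FF_p^2\). Consider the Hamming code
\[
G_p:=\Big\{v\in\FF_p^{I_p}\ \Big|\ \sum v_ie_i=0\Big\}.
\]
Any two of the \(e_i\) form a basis, and a nonzero linear form on \(\FF_p^2\) kills exactly one of them. This gives the following properties.
\begin{enumerate}[(H1)]
\item Forgetting any two coordinates is an isomorphism \(G_p\to\FF_p^{p-1}\). In particular, a nonzero element of \(G_p\) has at least three nonzero coordinates.
\item A nonzero element of \(G_p^\perp\) has exactly one zero coordinate.
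\end{enumerate}

Let \(I=I_3\sqcup I_5\), and put \(p_i=p\) for \(i\in I_p\). The group \(G=G_3\times G_5\) acts on \((\P^1)^I\) by \(x_i\mapsto\exp(2\pi\sqrt{-1}\,v_i/p_i)\,x_i\). The quotient \(P\) is a projective toric variety of dimension \(10\). On \(P\) we have the functions
\[
y_i:=x_i^{p_i},\qquad g:=\prod_{i\in I}(1-y_i).
\]

\begin{lem}
\label{lem: pencil}
The general fiber of \(g:P\dashrightarrow\P^1\) is irreducible and of general type, and \(g\) has maximal variation.
\end{lem}

\begin{proof}
Let \(P'\to P\) be a projective toric resolution, with toric boundary \(\partial\). Each \(y_i\) is a morphism \(P'\to\P^1\). Put \(D_0=\sum y_i^*(1)\) and \(D_\infty=\sum y_i^*(\infty)\), so that \(\mathrm{div}(g)=D_0-D_\infty\). By Bertini's theorem and the torus action, \(D_0+\partial\) is a reduced simple normal crossing divisor.

A general member \(T_t\) of the pencil is nef and big, hence connected. It is smooth off the base locus. Along the base locus, it has local equations \(z_1\cdots z_k=w\), with \(w\) a monomial in the other coordinates. These are normal Gorenstein toric singularities. So \(T_t\) is irreducible with canonical singularities.

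Let \(\nu\) be the valuation of a component of \(\partial\). The nonzero integer vector \((\nu(y_i))\) reduces to an element of \(G\), so \(\sum|\nu(y_i)|\ge3\) by (H1) and \(p_i\geq 3\). Consider the rational bicanonical form
\[
\Omega:=\prod_iy_i\cdot\Big(\bigwedge_i\frac{dy_i}{y_i}\Big)^{\otimes2}.
\]
The order of \(\Omega/(g-t)^2\) along this component is \(\sum|\nu(y_i)|-2>0\). Thus \(\Omega/(g-t)^2\) is a section of \(2(K_{P'}+T_t)\) vanishing on all of \(\partial\). It follows that \(K_{P'}+T_t\) is big, and so is its restriction to the general member \(T_t\). Hence \(T_t\) is of general type.

The residue \(s_t=\Omega/(dg)^2\) of this section is a regular bicanonical form on \(T_t\). Let \(N(t)=\int_{T_t}|s_t|\). Suppose that the variation is zero. After a finite base change, \(s_t\) is then a linear combination of fixed bicanonical forms on a fixed smooth projective variety, with coefficients algebraic in \(t\). So \(N(t)\) is comparable to \(|t|^r\) as \(t\to0\), for some \(r\in\Q\). By Fubini's theorem,
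\[
\int_\C|t|^{-2c}N(t)=\mathrm{const}\cdot\Big(\int_\C|1-y|^{-2c}|y|^{-1}\Big)^{10}<\infty
\qquad\text{for }\tfrac12<c<1.
\]
This forces \(r\ge0\). On the other hand, near a point of the torus where exactly two of the \(y_i\) equal \(1\), the form \(\Omega\) has no zeros and \(g=z_1z_2\) in suitable coordinates. So \(N(t)\) grows at least like \(\log(1/|t|)\), a contradiction.
\end{proof}

\subsection{The contraction}

Let \(\widetilde\Sigma\subset(\P^1)^I\) be the union of the subvarieties \(\{x_i=x_j=0\}\), where \(i\neq j\) are nonzero indices in the same set \(I_p\). Let \(\Sigma=\bigcup\Sigma_{ij}\) be its image in \(P\), with ideal sheaf \(J\). By (H1), \(G\) acts freely on \(\C^I\setminus\widetilde\Sigma\).

Consider the ample Cartier divisor \(H=e\sum y_i^*(\infty)\) on \(P\), with local equation \(h\). For \(e\gg0\), a basis \(s_1,\dots,s_m\) of \(H^0(P,J(H))\) generates \(J(H)\) and embeds the blow-up of \(J\) in \(\P^{m-1}\). Let \(Q\to P\) be the blow-up of the torus-invariant ideal \(J+\O_P(-H)\). It is the closure of the graph of
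\[
\Psi=[1:s_1:\cdots:s_m],
\]
so \(\Psi\) is a morphism \(Q\to\P^m\). Put \(\mathbf v=[1:0:\cdots:0]\). The fiber \(\Psi^{-1}(\mathbf v)\) lies in the charts \(\O_P[J/h]\), where it is defined by the ideal \(\mathcal J\) generated by \(J/h\). It maps isomorphically onto \(\Sigma\), and we identify the two. Over \(\P^m\setminus\{\mathbf v\}\), the map \(\Psi\) is an embedding, because projection from \(\mathbf v\) recovers the point of \(P\).

Let \(X\subset Q\times\C^*\) be the closure of the graph \(\{g=t\}\), and let \(\overline U\) be its image in \(\P^m\times\C^*\). Thus \(\overline U\) is obtained from \(X\) by collapsing the nonempty set \(\Sigma\cap X_t\) to the point \(\mathbf v\) in each fiber. We will show that \(\overline U\to\C^*\) is topologically locally trivial.

Let \(o\in X_1\) be the point where all the \(y_i\) vanish. On the open set \(\{y_i\ne0\}\), which includes the points with \(y_i=\infty\), consider the vector field
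\begin{equation}
\label{eqn: field}
(1-y_i^{-1})\,y_i\partial_{y_i}+t\partial_t.
\end{equation}
Its first term is a regular function times a vector field of the torus action. So it is regular on \(Q\times\C^*\) over this open set, and it preserves \(\mathcal J\). It also kills \(g/t\), so it is tangent to \(X\). Hence, \textit{away from \(o\), the pair \((X,\mathcal J)\) is locally analytically a product over \(\C^*\).} The flows preserve canonical Whitney stratifications. By Thom's isotopy lemma \cite{Mather12}, \(\overline U\) is therefore topologically locally trivial over \(\C^*\setminus\{1\}\).

\subsection{The link of the contracted point}

Put \(\rho=\sum|s_a|^2\). This is the squared distance from \(\mathbf v\), with value \(\infty\) on the hyperplane at infinity. Near \(o\) we have \(X=\C^I/G\). Put \(\psi=\sum|x_i|^2\) and \(B=\{\psi\le\delta\}\), with \(\delta>0\) small.

\begin{lem}
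\label{lem: outside}
There are \(\epsilon_0>0\) and a disc \(\Delta\) centered at \(1\) such that the restriction of \((\rho,t)\) to \(X\setminus\mathrm{int}\,B\) is a trivial stratified bundle over \((0,\epsilon_0]\times\Delta\). The trivialization preserves \(\partial B\) and is smooth on each stratum.
\end{lem}

\begin{proof}
Take a stratum of the canonical Whitney stratification of \(X\setminus\Sigma\), and a functorial log resolution of its closure and of \(\mathcal J\). The local product structures lift to the resolution. So, away from \(o\), the function \(t\) is a submersion on every intersection of components of the divisor defined by \(\mathcal J\). For small \(\delta\), the same holds for \((t,\psi)\) at the points with \(t=1\) and \(\psi=\delta\), since a semialgebraic function has finitely many critical values.

Locally, \(\rho\) is a positive smooth function times the squared modulus of a monomial defining this divisor. Hence, for small \(\rho>0\) and \(t\) near \(1\), the map \((\rho,t)\) is a submersion outside \(\mathrm{int}\,B\), and \((\rho,t,\psi)\) is a submersion along \(\partial B\). We conclude by Thom's isotopy lemma.
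\end{proof}

Let \(L^\out\) be the fiber of this bundle. Its smooth locus is a manifold of real dimension \(17\), with compact boundary \(\partial L^\out\subset\partial B\). Choose
\[
0<\epsilon'\ll|t-1|\ll\epsilon\ll\delta,
\]
and put \(K=X_t\cap\{\epsilon'\le\rho\le\epsilon\}\) and \(K^\inn=K\cap B\). Let \(L_+\) and \(L_-\) be the parts of \(K^\inn\) where \(\rho=\epsilon\) and \(\rho=\epsilon'\), respectively. By Lemma \ref{lem: outside},
\begin{equation}
\label{eqn: K}
K=K^\inn\cup\left(L^\out\times[\epsilon',\epsilon]\right).
\end{equation}
The preimages \(\widetilde K^\inn\) and \(\widetilde L_\pm\) in \(\C^I\) are unramified \(G\)-covers.

\begin{lem}
\label{lem: inside}
The spaces \(\widetilde K^\inn\) and \(\widetilde L_\pm\) are simply connected, and
\[
H_*(K^\inn,L_-;\Z)=0.
\]
\end{lem}

\begin{proof}
After multiplying each \(x_i\) by a unit depending only on \(y_i\), we have \(\log g=\sum x_i^{p_i}\) near the origin. For \(S\subset I\), let \(M_S\) be the Milnor fiber of \(g\) on the coordinate subspace \(\C^S\). By Pham \cite{Pham65}, \(M_S\) is equivariantly homotopy equivalent to the join of the groups \(\mu_{p_i}\), for \(i\in S\). It is connected if \(|S|\ge2\), and simply connected if \(|S|\ge3\).

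Write \(N_{t,\epsilon}=\{g=t,\ \psi\le\delta,\ \rho\le\epsilon\}\subset\C^I\). We consider three such sets.
\begin{itemize}
\item \(N_{t,\epsilon'}\) retracts onto the Milnor fiber \(M_\Sigma\) of \(g|_{\widetilde\Sigma}\). This is a union of simply connected spaces \(M_S\). All their intersections are connected, since every \(S\) involved contains both indices \(0\). So \(N_{t,\epsilon'}\) is simply connected.
\item \(N_{1,\epsilon}\) retracts onto a cone, so it is contractible. The link of its only singular point, the origin, is simply connected. So \(N_{1,\epsilon}\setminus\{0\}\) is simply connected.
\item \(N_{t,\epsilon}\) is obtained from \(N_{1,\epsilon}\) by replacing a small cone at the origin with \(M_I\). So it is simply connected and has the cohomology of \(M_I\).
\end{itemize}
Removing \(\widetilde\Sigma\), which has real codimension four, does not change the fundamental groups of these manifolds. The three complements are homotopy equivalent to \(\widetilde L_-\), \(\widetilde L_+\) and \(\widetilde K^\inn\), respectively. This proves the first assertion.

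Now let \(\ell\) be a prime, and choose \(p\in\{3,5\}\) different from \(\ell\). Use coefficients in \(\overline\FF_\ell\). By excision,
\[
H^*(\widetilde K^\inn,\widetilde L_-)=H^*(N_{t,\epsilon},M_\Sigma).
\]
By Mayer-Vietoris, every character of \(G_p\) in this space occurs in the reduced cohomology of some \(M_S\), where \(S=I\) or \(\C^S\) is an intersection of components of \(\widetilde\Sigma\). For such \(S\), the set \(S\cap I_p\) is nonempty, and its complement in \(I_p\) does not have exactly one element.

By the join description, the characters of \(\FF_p^{I_p}\) in the reduced cohomology of \(M_S\) have support exactly \(S\cap I_p\). By (H2), none of them is trivial on \(G_p\). Since \(\ell\ne p\), the group cohomology of \(G_p\), and hence of \(G\), with values in \(H^*(\widetilde K^\inn,\widetilde L_-)\) is zero. The Cartan-Leray spectral sequence gives \(H^*(K^\inn,L_-;\overline\FF_\ell)=0\). This holds for every prime \(\ell\), so the integral homology vanishes.
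\end{proof}

So the three spaces \(K^\inn\) and \(L_\pm\) have fundamental group \(G\). The blow-up \(Q\to P\) kills this group outside \(B\).

\begin{lem}
\label{lem: discs}
There are finitely many loops in \(\partial L^\out\) that are null-homotopic in the smooth locus of \(L^\out\) and whose monodromies generate \(G\).
\end{lem}

\begin{proof}
Let \(i,j,k,l\in I_p\) be distinct, with \(i,j\ne0\). By (H1), the component \(\Sigma_{ij}\) is a product of \((\P^1)^{p-1}\), with coordinates \(y_a\) for \(a\in I_p\setminus\{i,j\}\), and of the factor of \(P\) belonging to the other prime. On \(\Sigma_{ij}\), fix all coordinates except \(y_k\) and \(y_l\) at nonzero values very close to zero. Then \(g=1\) defines a smooth rational curve
\[
\Gamma:\quad(1-y_k)(1-y_l)=c,
\]
with \(c\) close to \(1\). The set \(\Gamma\cap B\) is a disc containing the zero of \(y_k\) and the zero of \(y_l\). Its complement \(\Gamma^\out\) in \(\Gamma\) is also a disc.

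We claim that \(X_1\) and \(\Sigma\cap X_1\) are smooth along \(\Gamma^\out\). Where \(y_k\) and \(y_l\) are finite, the group \(G\) acts freely and \(\partial g/\partial y_l\ne0\), so this is clear. By symmetry, it remains to consider the point with \(y_k=\infty\) and \(y_l=1\).

Near this point, \(P\) is the product of a torus and \(\C^3/\mu_p\), where \(\mu_p\) acts nontrivially on each of \(x_i\), \(x_j\) and \(w=1/x_k\). Choose \(0<a,b<p\) such that \(\xi=x_iw^a\) and \(\xi'=x_jw^b\) are invariant, and put \(\tau=w^p\), so that \(h=\tau^e\). Every invariant monomial in \(J\) has the form \(\xi^u\xi'^{\,u'}\tau^r\) with \(u,u'\geq0\), \(u+u'\ge1\) and \(r>-(u+u')\). Therefore, up to the torus factor,
\[
\O_P[J/h]=\C[\xi/h,\ \xi'/h,\ \tau],\qquad\mathcal J=(\xi/h,\ \xi'/h).
\]
In this smooth chart, \(X_1\) has the equation \(1-y_l=\tau\cdot\mathrm{unit}\). This proves the claim.

The normal bundle of \(\Sigma\cap X_1\) in \(X_1\) is trivial over the disc \(\Gamma^\out\). So we can push this disc into the smooth locus of \(L^\out\), keeping its boundary in \(\partial B\). Along the boundary loop, \(y_k\) and \(y_l\) wind once around zero, and the \(y_a\) with \(a\notin\{i,j,k,l\}\) do not wind. Its monodromy is thus the unique \(v\in G_p\) with \(v_k=v_l=1\) and \(v_a=0\) for \(a\notin\{i,j,k,l\}\).

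For \(p=5\) and fixed \(i,j\), these elements span \(G_5\cong\FF_5^4\). For \(p=3\), the choices \(\{k,l\}=\{0,1\}\) and \(\{0,2\}\) give \((1,1,2,0)\) and \((1,0,1,2)\), which span \(G_3\).
\end{proof}

\begin{prop}
\label{prop: cone}
For all small \(\epsilon>0\) and all \(t\) sufficiently close to \(1\), the set \(\overline U_t\cap\{\rho\le\epsilon\}\) is homeomorphic to the cone over \(\overline U_t\cap\{\rho=\epsilon\}\), with vertex \(\mathbf v\), by a homeomorphism that is the identity on the base.
\end{prop}

\begin{proof}
For \(t=1\), this is the local conic structure theorem. Let \(t\ne1\). By general position, the loops of Lemma \ref{lem: discs} bound disjoint embedded discs in the smooth locus of \(L^\out\). Let \(R\) be a regular neighborhood of the union of these discs and \(\partial L^\out\). Then
\[
K^+:=K^\inn\cup\left(R\times[\epsilon',\epsilon]\right)
\]
is a compact smooth cobordism of dimension \(18\) between \(L_-\cup R\) and \(L_+\cup R\), and it is a product along its side boundary.

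By Lemmas \ref{lem: inside} and \ref{lem: discs}, \(K^+\) and its two ends are simply connected, and \(H_*(K^+,L_-\cup R;\Z)=0\). By the relative \(h\)-cobordism theorem \cite{Smale62}, the product structure on the side boundary extends over \(K^+\). In view of \eqref{eqn: K}, the whole of \(K\) is then a cylinder over \(X_t\cap\{\rho=\epsilon\}\). Finally, \(\overline U_t\cap\{\rho\le\epsilon'\}\) is a cone over the other end of this cylinder.
\end{proof}

\subsection{Proof of Theorem \ref{thm: counterexample}}

Choose a sequence of small numbers \(\epsilon_n\) decreasing to zero, and closed discs \(\Delta_n\) centered at \(1\) whose radii decrease to zero sufficiently fast. Apply Thom's isotopy lemma to \(t\) on \(\{\rho\ge\epsilon_1\}\), and successively to \((\rho,t)\) on the shells \(\{\epsilon_{n+1}\le\rho\le\epsilon_n\}\). We obtain homeomorphisms
\[
\Theta_t:\overline U_1\cap\{\rho\ge\epsilon_n\}\to\overline U_t\cap\{\rho\ge\epsilon_n\}\qquad(t\in\Delta_n),
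\]
which are continuous in \(t\), compatible for different \(n\), and equal to the identity for \(t=1\).

For \(t\in\Delta_n\setminus\{1\}\), consider the extensions of this map to homeomorphisms \(\overline U_1\to\overline U_t\) fixing \(\mathbf v\). By Proposition \ref{prop: cone} and Thom's lemma, the sets \(\overline U_t\cap\{\rho\le\epsilon_n\}\) form a locally trivial bundle of cones over \(\Delta_n\setminus\{1\}\). So the extensions form a principal bundle \(\mathcal P_n\) there. Its structure group consists of the homeomorphisms of a cone that fix the vertex and the base pointwise, and this group is contractible by the Alexander trick. Also, \(\mathcal P_{n+1}\subset\mathcal P_n\) over \(\Delta_{n+1}\setminus\{1\}\).

We can therefore choose a section of \(\mathcal P_n\) over each circle \(\partial\Delta_n\), and extend these to sections of \(\mathcal P_n\) over the annuli \(\Delta_n\setminus\mathrm{int}\,\Delta_{n+1}\). Together with the identity at \(t=1\), they give a bijection \(\overline U_1\times\Delta_1\to\overline U|_{\Delta_1}\) over \(\Delta_1\). It is continuous where \(t\neq1\), and it agrees with \(\Theta\) near every point \((x,1)\) with \(x\ne\mathbf v\). It is continuous at \((\mathbf v,1)\), since it preserves \(\{\rho\le\epsilon_n\}\) over \(\Delta_n\). By compactness it is a homeomorphism. Hence \(\overline U\to\C^*\) is topologically locally trivial.

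Let \(U\) be the normalization of \(\overline U\). Normalization depends only on the underlying topological space \cite[Section 4]{GM80}, so \(U\to\C^*\) is topologically locally trivial as well. It is flat and projective. By Lemma \ref{lem: pencil}, it has maximal variation and its general fiber is of general type.

For the last assertion, take the closure \(X'\) of the graph of \(g\) in \(P\times\C^*\). It is the quotient by \(G\) of a hypersurface in \((\P^1)^I\times\C^*\), which is normal by the local equations in the proof of Lemma \ref{lem: pencil}. By (H1), the action on this hypersurface is free in codimension one. So \(X'\) is normal and \(\Q\)-Gorenstein. The vector fields \eqref{eqn: field} show that \(X'\to\C^*\) is locally a product away from \(o\). The Milnor fiber at \(o\) is \(M_I/G\), which has the rational cohomology of a point by (H2). Thus \(X'\to\C^*\) is locally acyclic. \qed

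\begin{thebibliography}{CKSW26}

\bibitem[ALS25]{ALS25} V. Alexeev, W. Liu and M. Sch\"utt, \textit{On the moduli space of stable surfaces with \(p_g=1\) realizing the minimal volume}, arXiv:2510.17678.

\bibitem[BS75]{BS75} J. Brian\c con and J.-P. Speder, \textit{La trivialit\'e topologique n'implique pas les conditions de Whitney}, C. R. Acad. Sci. Paris \textbf{280} (1975).

\bibitem[CP19]{CP19} F. Campana and M. P\u aun, \textit{Foliations with positive slopes and birational stability of orbifold cotangent bundles}, Publ. Math. IH\'ES \textbf{129} (2019).

\bibitem[CZ26]{CZ26} S. Casalaina-Martin and S. Zhjeqi, \textit{Moduli spaces of snc klt KSBA stable pairs are naturally of log general type}, arXiv:2607.15203.

\bibitem[CK26]{CK26} M. Corr\^ea and J. Koll\'ar, \textit{Homology fiber bundles of varieties, that are not topological fiber bundles}, arXiv:2607.05603.

\bibitem[CKSW26]{CKSW26} M. Corr\^ea, J. Koll\'ar, S. Schreieder and B. Wang, \textit{Invisible singularities in complex algebraic geometry}, arXiv:2608.10973.

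\bibitem[Dim04]{Dimca04} A. Dimca, \textit{Sheaves in topology}, Springer, 2004.

\bibitem[EV86]{EV86} H. Esnault and E. Viehweg, \textit{Logarithmic de Rham complexes and vanishing theorems}, Invent. Math. \textbf{86} (1986).

\bibitem[GM80]{GM80} M. Goresky and R. MacPherson, \textit{Intersection homology theory}, Topology \textbf{19} (1980).

\bibitem[Kaw85]{Kaw85} Y. Kawamata, \textit{Minimal models and the Kodaira dimension of algebraic fiber spaces}, J. Reine Angew. Math. \textbf{363} (1985).

\bibitem[Kin80]{King80} H. King, \textit{Topological type in families of germs}, Invent. Math. \textbf{62} (1980).

\bibitem[Kol86]{Kol86} J. Koll\'ar, \textit{Higher direct images of dualizing sheaves II}, Ann. of Math. \textbf{124} (1986).

\bibitem[KT23]{KT23} S. Kov\'acs and B. Taji, \textit{Hodge sheaves underlying flat projective families}, Math. Z. \textbf{303} (2023).

\bibitem[LR76]{LR76} D. T. L\^e and C. P. Ramanujam, \textit{The invariance of Milnor's number implies the invariance of the topological type}, Amer. J. Math. \textbf{98} (1976).

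\bibitem[Mat12]{Mather12} J. Mather, \textit{Notes on topological stability}, Bull. Amer. Math. Soc. \textbf{49} (2012).

\bibitem[MP19]{MP19} M. Musta\c t\u a and M. Popa, \textit{Hodge ideals}, Mem. Amer. Math. Soc. \textbf{262} (2019).

\bibitem[Par22]{Park22} S. G. Park, \textit{Viehweg hyperbolicity for Whitney equisingular families with Gorenstein rational singularities}, arXiv:2210.03160.

\bibitem[Pha65]{Pham65} F. Pham, \textit{Formules de Picard-Lefschetz g\'en\'eralis\'ees et ramification des int\'egrales}, Bull. Soc. Math. France \textbf{93} (1965).

\bibitem[PS17]{PS17} M. Popa and C. Schnell, \textit{Viehweg's hyperbolicity conjecture for families with maximal variation}, Invent. Math. \textbf{208} (2017).

\bibitem[PW16]{PW16} M. Popa and L. Wu, \textit{Weak positivity for Hodge modules}, Math. Res. Lett. \textbf{23} (2016).

\bibitem[Sai88]{Saito88} M. Saito, \textit{Modules de Hodge polarisables}, Publ. RIMS \textbf{24} (1988).

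\bibitem[Sai90]{Saito90} M. Saito, \textit{Mixed Hodge modules}, Publ. RIMS \textbf{26} (1990).

\bibitem[SW26]{SW26} S. Schreieder and B. Wang, \textit{Zeros of one-forms and the topology of algebraic maps}, arXiv:2607.15102.

\bibitem[Sch03]{Sch03} J. Sch\"urmann, \textit{Topology of singular spaces and constructible sheaves}, Birkh\"auser, 2003.

\bibitem[She25]{Shentu25} J. Shentu, \textit{Stratified hyperbolicity of the moduli stack of stable minimal models, I}, arXiv:2506.17537.

\bibitem[Sma62]{Smale62} S. Smale, \textit{On the structure of manifolds}, Amer. J. Math. \textbf{84} (1962).

\bibitem[Tim77]{Tim77} J. G. Timourian, \textit{The invariance of Milnor's number implies topological triviality}, Amer. J. Math. \textbf{99} (1977).

\bibitem[VZ02]{VZ02} E. Viehweg and K. Zuo, \textit{Base spaces of non-isotrivial families of smooth minimal models}, Complex geometry (G\"ottingen, 2000), Springer, 2002.

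\bibitem[Wah81]{Wahl81} J. Wahl, \textit{Smoothings of normal surface singularities}, Topology \textbf{20} (1981).

\bibitem[WW23]{WW23} C. Wei and L. Wu, \textit{Hyperbolicity for log smooth families with maximal variation}, Int. Math. Res. Not. (2023).

\bibitem[Zuo00]{Zuo00} K. Zuo, \textit{On the negativity of kernels of Kodaira-Spencer maps on Hodge bundles and applications}, Asian J. Math. \textbf{4} (2000).

\end{thebibliography}

\end{document}
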